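\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{L^2_{\mathrm{loc}}(\R)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Uniqueness of STFT phase retrieval from lattice samples\\ with a single trigonometric window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask when a signal is determined up to global phase by the magnitude of its short-time Fourier transform (STFT) on a lattice. For every window and every lattice, some square-integrable signals are not. We show that for the Hann, Hamming, Blackman and sine windows, and for trigonometric windows in general, such signals are very special. On a sufficiently fine lattice, an ambiguous signal either has a gap almost as long as the window or satisfies a convolution equation with a short kernel along its support. Both obstructions occur. In particular, \emph{one window and one fixed lattice determine every signal in $L^2(\R)$ without long gaps}, with no assumption on bandwidth or smoothness. For bandlimited signals, three window positions suffice, whatever the bandwidth.
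\end{abstract}

\section{Introduction}

In audio processing and in ptychography, a sliding window cuts a signal into overlapping pieces, and only the Fourier magnitudes of these pieces are recorded. The window typically has compact support and moves in discrete steps. The basic uniqueness question is whether such lattice samples of the STFT magnitude determine the signal up to a constant phase factor.

\medskip\noindent
Alaifari and Wellershoff \cite{AW} gave a positive answer for real-valued bandlimited signals sampled at twice the Nyquist rate. Complex-valued bandlimited or compactly supported signals were treated in \cite{GL3,GLS,We}, on lattices that depend on the bandwidth or on the size of the support. On all of $L^2(\R)$, uniqueness from a lattice fails for the Gaussian \cite{AW2} and in fact for every window \cite{GL1,GL2}. It can be restored by using four windows \cite{GLR} or, for Gaussians times polynomials, a uniformly discrete set that is not a lattice \cite{DGLT}. The survey \cite[Section 8.3]{Book} asks which other windows allow recovery from a lattice, and whether the restrictions on support and bandwidth can be removed.

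A compactly supported window cannot relate the phases on the two sides of a long gap, so the natural signal class consists of the signals without such gaps. Chen, Lu, Sun and Zhao \cite{CLSZ1} determine these signals from a lattice using \emph{two} windows. In \cite{CLSZ2} they ask whether one compactly supported window can be enough, and show that the rectangular window is not. For finite signals, the single-window results assume hop size one \cite{El}, known initial samples \cite{NQL}, or a generic signal \cite{JEH}.

\medskip\noindent
We prove that a single window is enough, and that the usual tapered windows have this property. Let the window have length $L$, and let $\epsilon>0$ be small. Our main result, Theorem \ref{thm:main}, gives a lattice that determines every $f\in L^2(\R)$ which vanishes on no interval of length $L-\epsilon$. It also covers signals of finite duration and signals that do not decay. For these, the only further exceptions are signals that satisfy a convolution equation with a short kernel. The counterexamples of Grohs and Liehr show that such exceptions exist.

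\medskip\noindent
We now fix notation. We write $\hat f(\omega)=\int f(t)\e^{-2\pi\ii t\omega}\,\mathrm dt$ and $f^\#(t)=\overline{f(-t)}$, and $\mathrm{PW}^2_B$ is the space of $f\in L^2(\R)$ with $\supp\hat f\subset[-B,B]$. Equality and vanishing of functions are meant almost everywhere. A \emph{trigonometric window} of length $L$, degree $n\ge1$ and period $P\ge L$ is a function
\[
\phi(t)=\chi_{[0,L]}(t)\,\e^{2\pi\ii\lambda t}\sum_{j=0}^n c_j\e^{2\pi\ii jt/P},
\qquad \lambda\in\R,\quad c_0c_n\ne0,\quad \gcd\{j \mid c_j\neq0\}=1 .
\]
For $f,g\in\loc$, the \emph{frames} at position $x$ are $F_x=f\cdot\overline{\phi(\cdot-x)}$ and $G_x=g\cdot\overline{\phi(\cdot-x)}$. The STFT is $\V_\phi f(x,\omega)=\hat F_x(\omega)$. Throughout, the frequency step satisfies $0<b\le 1/(2L)$.

The function $|\hat F_x|^2$ is the Fourier transform of $F_x*F_x^\#$, which is continuous and supported in $[-L,L]$. Its samples on $b\Z$ are, up to a factor, the Fourier coefficients of $F_x*F_x^\#$ on an interval of length $1/b$. Hence $|\V_\phi f(x,\cdot)|=|\V_\phi g(x,\cdot)|$ holds on $b\Z$ if and only if it holds on $\R$, that is, if and only if
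\begin{equation}\label{eq:data}
F_x*F_x^\#=G_x*G_x^\# .
\end{equation}
The conjugate $\overline\phi$ is again a trigonometric window, and a modulation of the window does not affect \eqref{eq:data}. We therefore assume from now on that
\[
\overline\phi=\chi_{[0,L]}\cdot\psi,\qquad \psi(t)=\sum_{j=0}^nc_j\e^{2\pi\ii jt/P}.
\]

\medskip\noindent
Let $\E$ be the ring of compactly supported distributions on $\R$ under convolution. \emph{Within this ring, juxtaposition denotes convolution.} For $u\in\E$, set $\lo u=\min\supp u$ and $\hi u=\max\supp u$, with $\lo0=+\infty$ and $\hi0=-\infty$. We rely on the following classical result \cite[Theorem 4.3.3]{Ho}.

\begin{theorem}[Titchmarsh--Lions]\label{thm:tl}
If $u,v\in\E$ are non-zero, then $\lo(uv)=\lo u+\lo v$ and $\hi(uv)=\hi u+\hi v$.
\end{theorem}

\noindent
Thus $\E$ has a field of fractions $\M$, as in Mikusi\'nski's operational calculus, and $\lo$ and $\hi$ extend additively to $\M$. We have $\lo(u^\#)=-\hi u$ and $\lo(u+v)\ge\min(\lo u,\lo v)$, with equality if $\lo u\ne\lo v$. The symmetric statements hold for $\hi$. Multiplication by $\e^{2\pi\ii t/P}$ defines an automorphism $\sigma$ of $\M$ that commutes with $\#$. For $u\in\E$,
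\begin{equation}\label{eq:poly}
\psi(\cdot-x)\cdot u=\sum_{j=0}^nc_jy^j\sigma^ju,\qquad y=\e^{-2\pi\ii x/P}.
\end{equation}
The next four lemmas are elementary and are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:centre}
If $u,v\in\E$ satisfy $uu^\#=vv^\#$ and $u\ne\pm v$, then
\[
\lo(u-v)+\hi(u-v)=\lo(u+v)+\hi(u+v).
\]
\end{lemma}

\begin{lemma}\label{lem:periodic}
Let $m\geq1$, and let $u,v\in\E$, $v\ne0$, be supported in a common interval of length less than $P/m$. If $\sigma^m(u/v)=u/v$, then $u/v$ is a constant.
\end{lemma}

\begin{lemma}\label{lem:uncut}
Let $u,v\in L^2(\R)$ be supported in a common interval of length less than $P$. Suppose that $\psi(\cdot-x)\cdot u$ and $\psi(\cdot-x)\cdot v$ have the same Fourier magnitude for $2n+1$ values of $x$ that are distinct modulo $P$. Then $v=\zeta u$ for some $|\zeta|=1$.
\end{lemma}

\noindent
We call a distribution $h$ \emph{$\eta$-predictable} on an open set $I$ if $w*h=0$ on $I$ for some non-zero $w\in\E$ supported in $[-\eta,\eta]$. This is a local form of mean-periodicity. The name reflects the following property.

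\begin{lemma}\label{lem:predict}
If $h$ is $\eta$-predictable on $(\alpha,\beta)$ and vanishes on a subinterval of length greater than $2\eta$, then $h$ vanishes on $(\alpha+\eta,\beta-\eta)$.
\end{lemma}

\paragraph{Outline} Section \ref{sec:band} treats bandlimited signals. Three frames determine them, and a lattice $a\Z\times b\Z$ works for all bandwidths at once exactly when $a\notin P\Z$. Section \ref{sec:general} treats arbitrary signals. Its core is a local result on frames at closely spaced positions (Subsection \ref{ssec:local}), from which we deduce the main theorem (Subsection \ref{ssec:global}) and versions for hop size $L/2$ and for higher dimensions (Subsection \ref{ssec:more}). Section \ref{sec:examples} lists windows to which the results apply and shows that the exceptions cannot be omitted.

\section{Bandlimited signals}\label{sec:band}

A single frame is subject to the classical ambiguity of flipping zeros of its Fourier transform \cite{Ak}. For bandlimited signals, only finitely many zeros can be flipped, apart from a reflection of the whole frame.

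\begin{lemma}\label{lem:one}
Let $f,g\in\mathrm{PW}^2_B$ be non-zero and satisfy \eqref{eq:data} at $x$. Put $u=f\cdot\psi(\cdot-x)$ and $v=g\cdot\psi(\cdot-x)$. Then there is a non-zero rational function $r$ such that one of the following holds for a.e.\ $\xi\in\R$:
\[
\hat v(\xi)=r(\xi)\hat u(\xi)\quad\text{(direct case)},\qquad
\hat v(\xi)=r(\xi)\e^{-2\pi\ii(2x+L)\xi}\,\overline{\hat u(\xi)}\quad\text{(reflected case)}.
\]
\end{lemma}

\begin{proof}
Let $z=\e^{-2\pi\ii L\omega}$. Inserting the Fourier inversion formula for $u$ gives $\hat F_x=\e^{-2\pi\ii x\omega}(R+zS)$ for large $|\omega|$, where
\[
R(\omega)=-\int\frac{\hat u(\xi)\e^{2\pi\ii\xi x}}{2\pi\ii(\xi-\omega)}\,\mathrm d\xi,\qquad
S(\omega)=\int\frac{\hat u(\xi)\e^{2\pi\ii\xi(x+L)}}{2\pi\ii(\xi-\omega)}\,\mathrm d\xi .
\]
These functions are holomorphic at $\infty$. Their Laurent coefficients are non-zero multiples of the derivatives of the entire function $u$ at $x$ and at $x+L$, so $R,S\neq0$. Define $R_1,S_1$ from $v$ in the same way, and write $R^\#(\omega)=\overline{R(\overline\omega)}$.

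Growth along the imaginary axis shows that $1,z,z^{-1}$ are linearly independent over the functions meromorphic at $\infty$. So \eqref{eq:data} gives
\[
SR^\#=S_1R_1^\#,\qquad RR^\#+SS^\#=R_1R_1^\#+S_1S_1^\# .
\]
The pairs $(RR^\#,SS^\#)$ and $(R_1R_1^\#,S_1S_1^\#)$ have the same sum and product, and thus agree up to order. If $R_1R_1^\#=RR^\#$, then $r=R_1/R$ satisfies $S_1=rS$, and $\hat G_x=r\hat F_x$. If $R_1R_1^\#=SS^\#$, then $r=R_1/S^\#$ satisfies $S_1=rR^\#$, and $\hat G_x=r\,\e^{-2\pi\ii(2x+L)\omega}(\hat F_x)^\#$.

In both cases, $r$ is meromorphic at $\infty$ and is a quotient of entire functions. Hence $r=q_1/q_2$ with polynomials $q_1,q_2$. With $\partial=(2\pi\ii)^{-1}\mathrm d/\mathrm dt$, we obtain
\[
q_2(\partial)v=q_1(\partial)u\qquad\text{or}\qquad q_2(\partial)v=q_1(\partial)\,\overline{u(2x+L-\cdot)}
\]
on $(x,x+L)$. By analyticity this holds on $\R$, and the Fourier transform gives the claim.
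\end{proof}

\begin{theorem}\label{thm:band}
Let $\phi$ be a trigonometric window of period $P$. Let $X\subset\R$ be a non-empty set such that, after any one point is removed, two points that are distinct modulo $P$ remain. For every $B>0$ and $f,g\in\mathrm{PW}^2_B$, the following are equivalent:
\begin{enumerate}
\item $g=\zeta f$ for some $|\zeta|=1$.
\item $|\V_\phi f|=|\V_\phi g|$ on $X\times b\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from 2 to 1 needs proof. If one of the signals is zero, then so is the other, by analyticity. Otherwise, Lemma \ref{lem:one} provides a rational function $r_x$ for each $x\in X$. In its notation,
\[
\hat u(\xi)=\sum_{j=0}^nc_jy^j\hat f(\xi-j/P),\qquad y=\e^{-2\pi\ii x/P},
\]
and similarly for $\hat v$. In particular, $\hat f,\hat u,\hat v,\hat g$ have the same lower end of support, say $\mu$. The set $\Omega=\{\xi\in(\mu,\mu+1/P)\mid\hat f(\xi)\ne0\}$ has positive measure, and on it $\hat u=c_0\hat f$ and $\hat v=c_0\hat g$.

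If two different positions $x,x'$ were both in the reflected case, then $\e^{4\pi\ii(x'-x)\xi}=r_{x'}(\xi)/r_x(\xi)$ on $\Omega$, and hence everywhere. This is impossible. So there are two positions $x,x'\in X$ in the direct case with $y\ne y'$. On $\Omega$ we have $r_x=\hat g/\hat f=r_{x'}$, so $r_x=r_{x'}=:r$. Subtracting the two relations yields
\[
\sum_{j=1}^nc_j(y^j-y'^j)\bigl(\hat g(\xi-j/P)-r(\xi)\hat f(\xi-j/P)\bigr)=0 .
\]
By the condition on the greatest common divisor, there is a smallest $m$ with $c_m(y^m-y'^m)\neq0$. On $\Omega+m/P$, the terms with $j>m$ vanish. It follows that $r(\xi+m/P)=\hat g(\xi)/\hat f(\xi)=r(\xi)$ on $\Omega$. A periodic rational function is constant, so $g=\zeta f$, and \eqref{eq:data} gives $|\zeta|=1$.
\end{proof}

\noindent
The theorem applies to any three points that are distinct modulo $P$, and to $X=a\Z$ whenever $a\notin P\Z$. The remaining hop sizes fail.

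\begin{example}\label{ex:flat}
Let $a\in P\Z$ be positive, and let $h_0\ne0$ be a bandlimited Schwartz function. Put
\[
h(t)=\sin(\pi t/a)\sin(\pi(t-L)/a)\,h_0(t),\qquad f_\pm=2\psi'\cdot h+\psi\cdot h'\pm\psi\cdot h .
\]
For $x\in a\Z$, the frames of the bandlimited signals $f_\pm$ are $H_x'\pm H_x$, where $H_x=\psi^2\cdot h\cdot\chi_{[x,x+L]}$ and $\psi^2$ is the pointwise square. Their Fourier magnitudes $|2\pi\ii\omega\pm1|\,|\hat H_x(\omega)|$ agree. The signals are not proportional, since $\psi^2\cdot h$ is not an exponential. For the rectangular window, that is, $\psi=1$, the same construction works for every $a>0$.
\end{example}

\section{General signals}\label{sec:general}

We now drop all regularity assumptions on the signal.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\epsilon\le L/4$. There is $a_0=a_0(n,L,\epsilon)>0$ with the following property. Let $\phi$ be a trigonometric window of length $L$ and degree $n$, and let $X\subset\R$ meet every closed interval of length $a_0$. Let $f\in\loc$ be non-zero, and let $(\alpha,\beta)$ be the interior of the convex hull of $\supp f$, possibly unbounded. Assume that
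\begin{itemize}
\item[(a)] $f$ vanishes on no subinterval of $(\alpha,\beta)$ of length $L-\epsilon$, and
\item[(b)] either $\beta-\alpha\le L-\epsilon$, or $f$ is not $\epsilon$-predictable on $(\alpha+\epsilon,\beta-\epsilon)$.
\end{itemize}
Then, for every $g\in\loc$, the following are equivalent:
\begin{enumerate}
\item $g=\zeta f$ for some $|\zeta|=1$.
\item $|\V_\phi f|=|\V_\phi g|$ on $X\times b\Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:L2}
Let $0<a\le a_0$. Every $f\in L^2(\R)$ that vanishes on no interval of length $L-\epsilon$ is determined up to global phase, among all functions in $\loc$, by $|\V_\phi f|$ on $a\Z\times b\Z$.
\end{corollary}

\begin{proof}
Here $(\alpha,\beta)=\R$. If $w*f=0$ on $\R$ with $0\neq w\in\E$, then $\hat w\cdot\hat f=0$. Since $\hat w$ is entire, this would force $f=0$. So (b) holds.
\end{proof}

\subsection{Frames at closely spaced positions}\label{ssec:local}

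Frames at nearby positions share a long middle part, on which they depend polynomially on the position by \eqref{eq:poly}. They differ by two short edge pieces. The idea is to treat short distributions as \emph{scalars}. Equation \eqref{eq:data} then yields a \emph{linear} relation between the middle parts of $f$ and $g$, with the edge pieces as coefficients.

\begin{proposition}\label{prop:local}
Let $\eta>0$. The following holds for all $a>0$ that are sufficiently small in terms of $n$, $L$ and $\eta$. Let $X$ meet every closed subinterval of $[p,p+\eta]$ of length $a$, and let $f,g\in\loc$ satisfy \eqref{eq:data} for all $x\in X$. Then at least one of the following is true.
\begin{itemize}
\item[(i)] There are $x\in X$ and $|\zeta|=1$ such that $g=\zeta f$ on $[x,x+L]$, and $f$ does not vanish on $[x+2a,x+L-2a]$.
\item[(ii)] There is $\theta\in[p,p+L]$ such that $f$ is $\eta$-predictable on each of the intervals $I^-=(p+\eta,\theta-\eta)$ and $I^+=(\theta+\eta,p+L-\eta)$, and vanishes on one of them. These intervals may be empty.
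\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: A field of short distributions.} Suppose that there are counterexamples with $a_\nu\to0$, where the windows may also depend on $\nu$. By translation we take $p=0$. Fix a free ultrafilter on $\mathbb N$, and identify two sequences if they agree for almost all $\nu$ in the sense of this ultrafilter. Sequences in $\R$, $\mathbb C$, $\E$, $\M$ then form the ultrapowers $\mathbf R$, $\mathbf C$, $\mathbf E$, $\mathbf M$. Here $\mathbf R$ is an ordered field, $\mathbf M$ is a field, and $\#,\sigma,\lo,\hi$ act entrywise. We denote the classes of the data again by $a,X,f,g,c_j,P$. Finitely many equations or inequalities hold for classes exactly when they hold for almost all $\nu$. So we reach a contradiction by verifying (i) or (ii) for the classes.

The letter $C$ always denotes an ordinary positive real number. We write $O(a)$ for an element of $\mathbf R$ of modulus at most $Ca$ for some $C$. We write $s\gg a$ if $s>Ca$ for all $C$. Thus $L\gg a$ and $\eta\gg a$.

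An element of $\mathbf E$ is \emph{short} if it is supported in $[-Ca,Ca]$ for some $C$. The short elements form a ring. Let $K\subset\mathbf M$ be its field of fractions. It contains $\mathbf C$ and is invariant under $\#$ and $\sigma^{\pm1}$, and $\lo$ and $\hi$ are $O(a)$ on $K\setminus\{0\}$. Put
\[
z=\delta_L,\qquad N=K+zK,\qquad f_0=f\cdot\chi_{[0,L]},\qquad g_0=g\cdot\chi_{[0,L]} .
\]
The $K$-vector space $N$ is invariant under $\sigma^{\pm1}$ and under $u\mapsto zu^\#$.

If $f_0\in N$, then $wf_0$ is supported within $O(a)$ of $\{0,L\}$ for some short $w\ne0$, and (ii) holds with $\theta=0$. From now on we assume that $f_0\notin N$. In particular,
\begin{equation}\label{eq:nonzero}
f\text{ does not vanish on }[Ca,L-Ca]\text{ for any }C .
\end{equation}

\emph{Step 2: Sequences of frames.} For the ordinary integers $k=1,2,\dots$, choose $x_k\in X\cap[2ka,(2k+1)a]$, and put $y_k=\e^{-2\pi\ii x_k/P}\in\mathbf C$. The $y_k$ are distinct. We consider sequences in $\mathbf M$ indexed by $k$, with termwise operations, and identify two of them if they agree for all large $k$. The sequence $y=(y_k)$ satisfies $y^\#=1/y$.

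If $q$ is a polynomial of degree $m$ over $\mathbf M$, then each of its coefficients is a $\mathbf C$-linear combination of any $m+1$ of the values $q(y_k)$. So, for all but at most $m$ indices, $\lo q(y_k)$ equals the smallest value of $\lo$ on the coefficients. The analogous statement holds for $\hi$. Hence the rational functions $\mathbf M(y)$ form a field of sequences, and
\begin{equation}\label{eq:const}
\lo Y_k\text{ and }\hi Y_k\text{ are eventually constant for every }Y\in\mathbf M(y).
\end{equation}

Write $F=(F_{x_k})_k$ and $G=(G_{x_k})_k$. By \eqref{eq:poly},
\[
F=T+A+zD,\qquad T=\sum_{j=0}^nc_jy^j\sigma^jf_0,
\]
where the edge pieces are the short functions
\[
A_k(t)=-f(t)\psi(t-x_k)\chi_{[0,x_k]}(t),\qquad D_k(t)=f(t+L)\psi(t+L-x_k)\chi_{[0,x_k]}(t).
\]
In the same way, $G=T'+A'+zD'$. In this proof, primes refer to $g$ and do not denote derivatives. Let $\mathcal S$ be the $K(y)$-linear span of $1,A,D,A',D'$.

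\smallskip\noindent
\textbf{Claim.} \emph{Every $E\in\mathcal S$ satisfies $\lo E_k\ge-Ca$ for some $C$ and all large $k$. If also $\hi E_k\le Ca$ for some $C$ and all large $k$, then $E\in K(y)$.}

\smallskip
Indeed, clearing denominators gives
\[
qE=q_0+q_1A+q_2D+q_3A'+q_4D',
\]
where $q\neq0$ and the $q_i$ are polynomials in $y$ with coefficients supported in some $[-Ca,Ca]$. So $q(y_k)E_k$ lies in $\mathbf E$ and is supported in $[-Ca,\infty)$. This gives the first assertion.

Under the second hypothesis, after enlarging $C$, the distribution $q(y_k)E_k$ is supported in $[-Ca,2Ca]$. Fix $m$ with $x_m>4Ca$, and truncate $A_k,D_k,A'_k,D'_k$ to $[0,x_m]$ for $k\ge m$. This does not change the right-hand side on $(-\infty,3Ca)$. By \eqref{eq:poly}, it turns that side into a polynomial in $y$ with short coefficients. Now multiply by a smooth cut-off that equals one near $(-\infty,2Ca]$ and is supported in $(-\infty,3Ca)$. We see that $qE$ is itself a polynomial in $y$ with short coefficients, which proves the claim.

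\smallskip
\emph{Step 3: The linear relation.} We expand $FF^\#-GG^\#=0$ using
\[
FF^\#=TT^\#+\bigl(A^\#T+zDT^\#+zDA^\#\bigr)+\bigl(AT^\#+z^{-1}D^\#T+z^{-1}D^\#A+AA^\#+DD^\#\bigr).
\]
At index $k$, the first bracket is supported in $[-x_k,\infty)$ and the second in $(-\infty,x_k]$. The coefficients of the Laurent polynomial $TT^\#-T'T'^\#$ are continuous functions. Multiplying them by $\chi_{[0,\infty)}$ gives a Laurent polynomial $M$ in $y$.

Consider $M$ plus the difference of the first brackets for $f$ and $g$. It is supported in $[-x_k,\infty)$, and it is the negative of the remaining terms, which are supported in $(-\infty,x_k]$. Hence it is short. Therefore every term of the sequence
\begin{equation}\label{eq:lin}
A^\#T-A'^\#T'+zDT^\#-zD'T'^\#+M
\end{equation}
lies in $N$.

Call a $K$-linear functional $\ell:\mathbf M\to K$ \emph{admissible} if it vanishes on $N$. Then $\tilde\ell(u)=\ell(zu^\#)^\#$ is admissible too, and $\ell\mapsto\tilde\ell$ is an involution. Applying $\ell$ termwise to \eqref{eq:lin} gives
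\[
\bigl[\ell(T)^\#A-\ell(T')^\#A'\bigr]^\#+\bigl[\tilde\ell(T)^\#D-\tilde\ell(T')^\#D'\bigr]=-\ell(M)\in K(y).
\]
Both square brackets belong to $\mathcal S$. By the first part of the claim and \eqref{eq:const}, $\hi$ of the second bracket is at most $Ca$ for all large $k$. So the second bracket lies in $K(y)$, and then so does the first. We conclude that, for every admissible $\ell$,
\begin{equation}\label{eq:key}
\ell(T)^\#A-\ell(T')^\#A'\in K(y),\qquad \ell(T)^\#D-\ell(T')^\#D'\in K(y).
\end{equation}
Since $f_0\notin N$, we can fix an admissible $\ell_0$ with $\ell_0(f_0)\ne0$. Then $\ell_0(T)\ne0$. With $r=\ell_0(T')/\ell_0(T)\in K(y)$, relation \eqref{eq:key} gives
\begin{equation}\label{eq:edges}
A-r^\#A'\in K(y),\qquad D-r^\#D'\in K(y).
\end{equation}

\emph{Step 4: The case $A',D'\in K(y)$.} By \eqref{eq:edges}, all four edge sequences lie in $K(y)$. By \eqref{eq:const}, their supports stay in a fixed interval $[0,x_m]$. So $f$ and $g$ vanish on $[x_m,x_k]$ and on $[L+x_m,L+x_k]$ for all $k>m$. Let $u$ and $v$ be the restrictions of $f$ and $g$ to $[x_{m+1},L+x_m]$. For $k>m$ we have $F_k=\psi(\cdot-x_k)\cdot u$ and $G_k=\psi(\cdot-x_k)\cdot v$. Lemma \ref{lem:uncut} gives $G_k=\zeta F_k$. Together with \eqref{eq:nonzero}, this is (i).

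\smallskip
\emph{Step 5: The remaining case.} Now one of $A',D'$ is not in $K(y)$. Call it $E'$. Inserting \eqref{eq:edges} into \eqref{eq:key} gives $(r\ell(T)-\ell(T'))^\#E'\in K(y)$. Hence $\ell(T')=r\ell(T)$ for every admissible $\ell$. Extend $\{1,z\}$ to a $K$-basis of the span of $1$, $z$ and the coefficients of $T$ and $T'$. Applying the identity to the coordinate functionals of the added vectors shows that
\begin{equation}\label{eq:prop}
T'-rT\in K(y)+zK(y).
\end{equation}
Define $Y=F-r^\#G$ and $Z=G-rF$. By \eqref{eq:edges} and \eqref{eq:prop},
\begin{equation}\label{eq:YZ}
Y-(1-rr^\#)T\in K(y)+zK(y),\qquad Z_k\in N\quad\text{for large }k .
\end{equation}
Moreover, $YY^\#-ZZ^\#=(1-rr^\#)(FF^\#-GG^\#)=0$.

In particular, $Y\in\mathbf M(y)$. If $Y\ne0$, let $\theta$ be the eventual value of $\lo Y_k$. The frames $F_k$ and $G_k$ are supported in $[x_k,x_k+L]$. So $\theta\ge x_k-Ca$ for one $C$ and all large $k$. Thus, for large $k$,
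\begin{equation}\label{eq:theta}
\theta\gg a,\qquad \theta\le L+O(a),\qquad \hi Y_k\le L+O(a).
\end{equation}
For the middle inequality, note that $wY_k$ is a non-zero element of $\mathbf E$ for some short $w$.

\smallskip
\emph{Step 5a: The subcase $rr^\#=1$.} Write $r=q_1/q_2$ with non-zero $q_1,q_2\in K[y]$. By \eqref{eq:prop}, $q_2T'\equiv q_1T$ coefficientwise modulo $N$. Since $f_0\notin N$, we also have $g_0\notin N$. Compare the lowest and the highest coefficients. This shows that $v=r(0)$ and $r(\infty)$ are finite and non-zero, and that
\[
g_0\equiv vf_0,\qquad \sigma^ng_0\equiv r(\infty)\,\sigma^nf_0\pmod N .
\]
Hence $r(\infty)=\sigma^nv$. Evaluating $rr^\#=1$ at $y=0$ gives $v\,\sigma^n(v^\#)=1$. Applying $\#$ and then $\sigma^n$ gives $\sigma^n(v^\#)\,\sigma^{2n}v=1$. Therefore $\sigma^{2n}v=v$. As $v$ is a quotient of short elements, Lemma \ref{lem:periodic} shows that $v$ is a constant $\zeta$, and $|\zeta|=1$. Then $g_0\equiv\zeta f_0$ implies $r=\zeta$. So $Y=F-\overline\zeta G$.

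Suppose that $Y\ne0$, and fix a large $k$. By \eqref{eq:YZ}, $Y_k\in K+zK$. Since $\lo Y_k\gg a$, we must have $Y_k\in zK$. So $\lo Y_k+\hi Y_k=2L+O(a)$. On the other hand, $L-\lo F_k\gg a$ by \eqref{eq:nonzero}. Thus $F_k+\overline\zeta G_k=2F_k-Y_k$ has lower end $\lo F_k$ and upper end at most $L+x_k$. The sum of these is less than $2L-Ca$ for every $C$, which contradicts Lemma \ref{lem:centre}. Hence $Y=0$, and (i) holds.

\smallskip
\emph{Step 5b: The subcase $rr^\#\ne1$.} Here $Y\neq0$ by \eqref{eq:YZ}, because $\ell_0(T)\ne0$. Fix a large $k$. From $YY^\#=ZZ^\#$ we get $Z_k\ne0$ and
\[
\hi Z_k-\lo Z_k=\hi Y_k-\theta\le L-\theta+O(a).
\]
Write $Z_k=Z^-+zZ^+$ with $Z^\pm\in K$. If both $Z^-$ and $Z^+$ were non-zero, the left-hand side would be $L+O(a)$, contradicting $\theta\gg a$. So $Z_k\in K$ or $Z_k\in zK$. The left-hand side is then $O(a)$, whence $\hi Y_k=\theta+O(a)$. As $wY_k\in\mathbf E$ for some short $w\ne0$, we obtain $Y_k\in\delta_\theta K$.

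This holds for all large $k$. By \eqref{eq:YZ}, $T_k\in N+\delta_\theta K$ for these $k$, and interpolation gives $f_0\in N+\delta_\theta K$. So $wf_0$ is supported within $O(a)$ of $\{0,\theta,L\}$ for some short $w\ne0$. Hence $f$ is $\eta$-predictable on $I^-$ and on $I^+$.

Finally, $(1-rr^\#)F=Y+r^\#Z$. If $Z_k\in zK$, this gives $\lo F_k\ge\theta+O(a)$, and $f$ vanishes on $I^-$. If $Z_k\in K$, it gives $\hi F_k\le\theta+O(a)$, and $f$ vanishes on $I^+$. Replacing $\theta$ by $\min(\theta,L)$, we obtain (ii).
\end{proof}

\subsection{Reconstruction from a fine lattice}\label{ssec:global}

We now pass from the local to the global statement. The second step below is a continuous form of the sequential extrapolation of Nawab, Quatieri and Lim \cite{NQL}. Proposition \ref{prop:local} replaces their assumption of known initial samples.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=\epsilon/22$. Choose $a=a_0\le\epsilon/(4n+4)$ so small that Proposition \ref{prop:local} applies. Assume statement 2. If $F_x=0$, then $G_x=0$. Hence $g$ vanishes outside $[\alpha-a,\beta+a]$.

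\smallskip
\emph{Short signals.} Let $\beta-\alpha\le L-\epsilon$. For $x\in[\beta+a-L,\alpha-a]$, the interval $[x,x+L]$ contains the supports of both signals. This range of positions has length at least $(4n+2)a$, so it contains $2n+1$ points of $X$. Lemma \ref{lem:uncut} gives $g=\zeta f$. In the rest of the proof, $\beta-\alpha>L-\epsilon$.

\smallskip
\emph{Alternative (i) holds for some $p$.} Let $(\gamma,\tau)$ be the largest open interval containing $(x,x+L)$ on which $g=\zeta f$. Suppose that $\tau<\infty$, and choose $x'\in X\cap[\tau-L+a,\tau-L+2a]$. Then $x'>\gamma$. The function $F_{x'}-\overline\zeta G_{x'}$ is supported in $[\tau,\tau+2a]$, and it is non-zero by the maximality of $\tau$. By Lemma \ref{lem:centre}, $F_{x'}+\overline\zeta G_{x'}$ is zero or is supported in $[\tau-2a,\infty)$. Since it equals $2F_{x'}$ to the left of $\tau$, the signal $f$ vanishes on $(\tau-L+2a,\tau-2a)$.

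This interval has length at least $L-\epsilon$. By (i), $f$ does not vanish identically to the left of it. So assumption (a) forces $\beta\le\tau-L+2a$. Then $f$ and $g$ both vanish on $(\tau-L+3a,\infty)$, contradicting the maximality of $\tau$. Hence $\tau=\infty$. By symmetry $\gamma=-\infty$, and so $g=\zeta f$.

\smallskip
\emph{Alternative (ii) holds for every $p$.} We show that this contradicts (b). Let $t\in J:=(\alpha+8\eta,\beta-8\eta)$, and suppose that $f$ is not $\eta$-predictable on $(t-5\eta,t+5\eta)$. Apply (ii) with $p=t-L+12\eta$ and with $p=t-12\eta$. In both cases $|\theta-t|<6\eta$, since otherwise $I^-$ or $I^+$ would contain $(t-5\eta,t+5\eta)$.

The first choice of $p$ shows that $f$ vanishes on $(t-L+13\eta,t-7\eta)$ or on $(t+7\eta,t+11\eta)$. The second shows that $f$ is $\eta$-predictable on $(t+7\eta,t+L-13\eta)$. By Lemma \ref{lem:predict}, $f$ therefore vanishes on one of the intervals
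\[
(t-L+13\eta,\,t-7\eta),\qquad (t+8\eta,\,t+L-14\eta).
\]
That interval has length at least $L-\epsilon$ and an endpoint in $(\alpha,\beta)$. It contains no point of $\supp f$, so it lies in $(\alpha,\beta)$. This contradicts (a).

Thus, for each $t\in J$, there is a non-zero $w_t$ supported in $[-\eta,\eta]$ with $w_t*f=0$ on $(t-5\eta,t+5\eta)$. Fix $t_0\in J$ and put $h=w_{t_0}*f$. For every $t\in J$,
\[
w_t*h=w_{t_0}*(w_t*f)=0\quad\text{on }(t-4\eta,t+4\eta).
\]
By Lemma \ref{lem:predict}, if $h$ vanishes on $(t-2\eta,t+2\eta)$, then it vanishes on $(t-3\eta,t+3\eta)$. Starting at $t_0$ and moving in steps of at most $\eta$, we find that $h=0$ on $J$. So $f$ is $\epsilon$-predictable on $(\alpha+\epsilon,\beta-\epsilon)$, contradicting (b).
\end{proof}

\begin{remark}
The results have three limitations.
\begin{enumerate}
\item The proof is by compactness and gives no numerical value for $a_0$.
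\item We do not decide which predictable signals are actually ambiguous. Section \ref{sec:examples} shows that some are.
\item We make no claim about stability.
\end{enumerate}
\end{remark}

\subsection{Half-overlapping frames and higher dimensions}\label{ssec:more}

If the signal is non-zero almost everywhere, closely spaced positions are needed in only one place. Elsewhere, the common hop size $L/2$ is enough.

\begin{corollary}\label{cor:half}
Let $0<\eta<L/6$, let $a$ be as in Proposition \ref{prop:local}, and let $X=\frac L2\Z\cup(a\Z\cap[0,\eta])$. Every $f\in\loc$ that is non-zero almost everywhere and not $\eta$-predictable on $(3\eta,L-3\eta)$ is determined up to global phase by $|\V_\phi f|$ on $X\times b\Z$.
\end{corollary}

\begin{proof}
Let $g$ have the same samples, and apply Proposition \ref{prop:local} with $p=0$. In alternative (ii), one of $I^\pm$ would be empty and the other would contain $(3\eta,L-3\eta)$. So (i) holds. Define $(\gamma,\tau)$ as in the previous proof. If $\tau<\infty$, choose $x'\in\frac L2\Z$ with $\tau<x'+L\le\tau+L/2$. Then $\lo+\hi$ exceeds $2\tau$ for $F_{x'}-\overline\zeta G_{x'}$, while it is at most $2x'+L\le2\tau$ for $F_{x'}+\overline\zeta G_{x'}$. This contradicts Lemma \ref{lem:centre}. The argument for $\gamma$ is symmetric.
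\end{proof}

\noindent
In ptychography, one is often interested in objects that are nowhere opaque.

\begin{corollary}\label{cor:dim}
Let $\Phi(t)=\phi(t_1)\cdots\phi(t_d)$, and let $0<a\le a_0$. Every $f\in L^2(\R^d)$ that is non-zero almost everywhere is determined up to global phase in $L^2(\R^d)$ by $|\V_\Phi f|$ on $(a\Z)^d\times(b\Z)^d$.
\end{corollary}

\begin{proof}
We use induction on $d$, starting from Corollary \ref{cor:L2}. Let $g$ have the same samples. As in \eqref{eq:data}, the magnitudes then agree at all frequencies. For $x\in a\Z$ and $t'\in\R^{d-1}$, put $f_{x,\omega}(t')=\V_\phi(f(\cdot,t'))(x,\omega)$, and define $g_{x,\omega}$ likewise. For a.e.\ $t'$, the value $f_{x,\omega}(t')$ is a non-zero entire function of $\omega$. So, for a.e.\ $\omega$, the function $f_{x,\omega}$ is non-zero almost everywhere, and by induction $g_{x,\omega}=\zeta(x,\omega)f_{x,\omega}$ with $|\zeta(x,\omega)|=1$.

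By Fubini's theorem and continuity in $\omega$, for a.e.\ $t'$ the signals $f(\cdot,t')$ and $g(\cdot,t')$ have the same STFT magnitudes on $a\Z\times\R$. Corollary \ref{cor:L2} gives $g(\cdot,t')=\kappa(t')f(\cdot,t')$. Comparing the two relations at one of the above pairs $(x,\omega)$ shows that $\kappa$ is constant almost everywhere.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with windows. The \emph{cosine-sum windows}
\[
\phi(t)=\chi_{[0,L]}(t)\sum_{m=0}^M d_m\cos(2\pi mt/L),\qquad M\ge1,\quad d_0d_1d_M\ne0,
\]
are trigonometric windows with $P=L$ and $n=2M$. They include the Hann and Hamming windows ($n=2$), the Blackman window ($n=4$), and the Nuttall and flat-top windows. The windows $\sin^n(\pi t/L)\chi_{[0,L]}(t)$ are also trigonometric, with $P=L$. For all of these, Theorem \ref{thm:band} covers every hop size $a<L$, and Theorem \ref{thm:main} covers every sufficiently small hop size.

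The \emph{rectangular window} has degree zero, and both theorems fail for it, by Example \ref{ex:flat} or by \cite{CLSZ2}. The assumption $n\ge1$ enters in Step 5a and in Lemma \ref{lem:uncut}.

\medskip\noindent
Next, assumption (a) of Theorem \ref{thm:main} is optimal up to $\epsilon$. If the support of $f$ has a gap of length $L$, then the phase on one side of the gap can be changed without changing $|\V_\phi f|$.

\medskip\noindent
Assumption (b) cannot be omitted either. The following is an instance of the construction of Grohs and Liehr \cite{GL1,GL2}. Let $h(t)=1+c\,\e^{2\pi\ii t/a}$, where $c\ne\overline c\,\e^{-2\pi\ii L/a}$, and put
\[
f(t)=h(t)\phi(L-t),\qquad g(t)=\overline{h(L-t)}\,\phi(L-t).
\]
For $x\in a\Z$ we have $G_x(t)=\overline{F_x(x+L-t)}$. So the STFT magnitudes agree on $a\Z\times\R$, although $f$ and $g$ are not proportional. On $(0,L)$, the signal $f$ is a finite sum of exponentials, and it is therefore $\epsilon$-predictable for every $\epsilon$. If $\phi(L-t)=\overline{\phi(t)}$, then the periodic signals $h$ and $\overline{h(L-\cdot)}$ form such a pair as well. Hence square integrability cannot simply be dropped from Corollary \ref{cor:L2}.

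\medskip\noindent
Finally, assumption (b) is often easy to verify for signals of finite duration. Let $f=h\cdot\chi_{[\alpha,\beta]}$ be an excerpt of a non-zero real-analytic signal $h\in L^2(\R)$, for instance a bandlimited one. Suppose that $\beta-\alpha>L-\epsilon$ and that $w*f=0$ on $(\alpha+\epsilon,\beta-\epsilon)$, with $w\neq0$ supported in $[-\epsilon,\epsilon]$. Then $w*h=0$ on $\R$ by analyticity, which is impossible. So all such excerpts are determined among all functions in $\loc$, whatever their length and bandwidth, by one and the same lattice.

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:centre}]
With $d=u-v$ and $s=u+v$, we have $ds^\#+sd^\#=2(uu^\#-vv^\#)=0$. Theorem \ref{thm:tl} gives $\lo d-\hi s=\lo s-\hi d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:periodic}]
The meromorphic function $\hat u/\hat v$ has period $m/P$. Choose $\omega_0\in\R$ such that $\hat v$ has no zero on $\omega_0+(m/P)\Z$, and put $c=\hat u(\omega_0)/\hat v(\omega_0)$. Then $\hat u-c\hat v$ vanishes on this progression. So the $(P/m)$-periodisation of $\e^{-2\pi\ii\omega_0t}\cdot(u-cv)$ is zero. The translates in the periodisation have disjoint supports, and hence $u=cv$.
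\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uncut}]
By \eqref{eq:poly}, the autocorrelation of $\psi(\cdot-x)\cdot u$ is a Laurent polynomial in $y$ with exponents between $-n$ and $n$. The coefficient of $y^m$ is
\[
\sum_jc_j\overline{c_{j-m}}\,\sigma^j\bigl(u\,\sigma^{-m}u^\#\bigr)=q_m\cdot\bigl(u\,\sigma^{-m}u^\#\bigr),\qquad q_m(t)=\sum_jc_j\overline{c_{j-m}}\,\e^{2\pi\ii jt/P}.
\]
By hypothesis, these coefficients are the same for $u$ and $v$. If $c_m\ne0$, then $q_m$ is non-zero almost everywhere, and so $u\,\sigma^{-m}u^\#=v\,\sigma^{-m}v^\#$. The case $m=0$ shows that $u=0$ implies $v=0$. If $u\ne0$, then $r=v/u$ satisfies $rr^\#=1$ and $r\,\sigma^{-m}r^\#=1$. Hence $\sigma^mr=r$ whenever $c_m\ne0$. These indices have greatest common divisor one, so $\sigma r=r$. By Lemma \ref{lem:periodic}, $r$ is a constant, and $|r|=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:predict}]
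Let $w*h=0$ on $(\alpha,\beta)$, and let $h$ vanish on the subinterval $(\alpha',\beta')$ with $\beta'-\alpha'>2\eta$. Write $h=h_-+h_+$, with supports in $(-\infty,\alpha']$ and $[\beta',\infty)$. Suppose that $h_+\ne0$, and let $\gamma=\min\supp h_+$. Theorem \ref{thm:tl}, applied after cutting off $h_+$ far to the right, shows that $\gamma+\lo w$ lies in the support of $w*h_+$. This point is larger than $\alpha'+\eta$, so it is outside the support of $w*h_-$. It thus lies in the support of $w*h$ and must be at least $\beta$. Therefore $\gamma\ge\beta-\eta$. The argument for $h_-$ is symmetric.
\end{proof}

\end{document}
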